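\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\NP}{\textsc{NP}}
\newcommand{\coNP}{\mathrm{co}\textsc{NP}}
\newcommand{\FNP}{\textsc{FNP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\bdy}{\partial}
\newcommand{\cut}{\backslash\backslash}
\newcommand{\hM}{\widehat{M}}
\newcommand{\SLt}{\widetilde{\mathrm{SL}}_2}

\begin{document}

\title{Recognising Seifert fibred spaces}
\author{Claude}
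\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that deciding whether a compact orientable three-manifold is Seifert fibred is a problem in \NP, and that finding its Seifert data is a problem in \FNP.
Moreover, each of the seven non-hyperbolic Thurston geometries can be recognised in \NP.
The main ingredient is the following.
There is a universal constant $k$ so that, if $M$ fibres over a hyperbolic orbifold outside a certain finite list, then the $k^{\mathrm{th}}$ barycentric subdivision of any triangulation of $M$ contains a regular fibre in its one-skeleton.
\end{abstract}

\maketitle

\section{Introduction}

The homeomorphism problem for compact orientable three-manifolds is decidable, but the best general bound on its running time is a tower of exponentials~\cite{Kuperberg}.
A natural first step towards a better bound is to recognise, and to name, the geometric manifolds efficiently.
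Lackenby and Schleimer~\cite{LS} did this for spherical geometry.
They proved that recognising elliptic manifolds is in \NP{} and that naming them is in \FNP.
The elliptic manifolds are exactly the closed Seifert fibred spaces with finite fundamental group.
Here we treat all orientable Seifert fibred spaces.

The decision problem \textsc{Seifert fibred space} asks whether a given triangulated, compact, connected, orientable three-manifold is Seifert fibred.

\begin{theorem}
\label{Thm:Recognise}
The problem \textsc{Seifert fibred space} lies in \NP.
\end{theorem}

The function problem \textsc{Naming Seifert} asks for the Seifert data of some fibration of a given triangulated orientable Seifert fibred space.

\begin{theorem}
\label{Thm:Name}
The problem \textsc{Naming Seifert} lies in \FNP.
\end{theorem}

Our certificates also detect the geometry.

\begin{theorem}
\label{Thm:Geometry}
Let $X$ be any Thurston geometry other than $\HH^3$.
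Deciding whether a closed orientable triangulated three-manifold has geometry $X$ is a problem in \NP.
\end{theorem}

\begin{corollary}
\label{Cor:Consequences}
Among orientable Seifert fibred spaces, the homeomorphism problem lies in $\NP \cap \coNP$.
Among closed, orientable, irreducible three-manifolds, hyperbolicity lies in $\coNP$.
\end{corollary}

The hardest case is where the base orbifold is a hyperbolic \emph{turnover} $S^2(p,q,r)$.
Then there is no essential torus to cut along.
Finite covers do not suffice either.
The multiplicities can be exponential in the number of tetrahedra, and for a prime $r \geq 7$ the orbifold $S^2(2,3,r)$ has no proper cover of degree less than $r$.
We follow instead the strategy that~\cite{LS} uses for lens spaces, which is to exhibit a fibre in a subdivision of the triangulation.
We write $\calT^{(k)}$ for the $k^{\mathrm{th}}$ iterated barycentric subdivision of $\calT$.

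\begin{theorem}
\label{Thm:Fibre}
There is a universal constant $k$ with the following property.
Suppose that $M$ is a compact orientable Seifert fibred space.
Suppose that its base orbifold has negative Euler characteristic and is not $S^2(p,q,r)$ with $p, q, r < 3000$.
Suppose that $\calT$ is a triangulation of $M$.
Then $\calT^{(k)}$ contains, as a subcomplex, an annulus which is a union of regular fibres of a Seifert fibration of $M$.
\end{theorem}

The finitely many excluded orbifolds are dealt with using covers of bounded degree.
When $M$ contains an essential torus, Theorem~\ref{Thm:Fibre} is proved with parallelity bundles.
We reduce the turnovers to that situation by drilling out a knot.

\begin{theorem}
\label{Thm:Knot}
There is a universal constant $k$ with the following property.
Suppose that $M$ is an orientable Seifert fibred space over a hyperbolic turnover $S^2(p,q,r)$ with $r \geq 3000$.
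Suppose that $\calT$ is a triangulation of $M$.
Then the one-skeleton of $\calT^{(k)}$ contains a knot $K$, non-trivial in $\pi_1(M)$, which is disjoint from the image of some $\pi_1$--injective map $T^2 \to M$.
\end{theorem}

To prove this we take a least area immersed vertical torus.
We have no bound on its weight, or on the length of its double curves.
However, seen from a cone point of large order, each of its lifts subtends a small angle.
This gives a circle-valued ``direction'' function away from the singular fibre.
We extend this function over all but seven regions in each face of $\calT$.
The obstruction to extending it further is a one-cycle that misses the torus and represents the fibre.

We do not know whether Theorem~\ref{Thm:Fibre} holds for the excluded turnovers, and we have not computed $k$.
Whether closed hyperbolic manifolds can be recognised in \NP{} is left open.

\subsection{Other work}

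Jackson~\cite{JacksonNP} proved that recognising Seifert fibred spaces \emph{with non-empty boundary} is in \NP, and that their Seifert data can be certified.
We use both results.
She also found simplicial singular fibres in such manifolds~\cite{JacksonSize}, and recognised closed flat and Nil manifolds in \NP~\cite[Section~4.2]{JacksonThesis}.
The geometry $S^2 \times \RR$ is covered by work of Ivanov~\cite{Ivanov}.
So what is new in Theorem~\ref{Thm:Recognise} is the closed case with geometry $\HH^2 \times \RR$ or $\SLt$.
Our treatment of Sol is a short deduction from theorems of Baroni~\cite{Baroni} and Lackenby~\cite{Knottedness}.
For cusped manifolds, the second half of Corollary~\ref{Cor:Consequences} is due to Haraway and Hoffman~\cite{HH}; see also~\cite{BaldwinSivek}.
Burton and He~\cite{BurtonHe} showed that a one-vertex triangulation of a small Seifert fibred space need not have a fibre among its edges.

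Least area immersed tori in these manifolds were studied by Scott~\cite{ScottFake}.
Li~\cite{Li} used them to give a recognition algorithm.
The argument in Section~\ref{Sec:Knot} is related in spirit to the canonical representatives of Rips and Sela~\cite{RipsSela} and to the counting of tracks by Beeker and Lazarovich~\cite{BL}.
The weight reductions in Section~\ref{Sec:Fibre} are versions of the annular simplifications of~\cite{Composite, LP}.

\subsection{Outline of paper}

Sections~\ref{Sec:Seifert} and~\ref{Sec:Subdivide} collect facts about Seifert fibred spaces and subdivisions.
In Section~\ref{Sec:Walls} we construct the immersed torus, and in Section~\ref{Sec:Knot} we prove Theorem~\ref{Thm:Knot}.
Section~\ref{Sec:Parallelity} recalls parallelity bundles, and Section~\ref{Sec:Fibre} proves Theorem~\ref{Thm:Fibre}.
The certificates are given in Section~\ref{Sec:Certificates}.

\subsection{The role of geometrisation}

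Theorems~\ref{Thm:Fibre} and~\ref{Thm:Knot} are independent of Perelman's work.
It enters through the elliptic case~\cite{LS}, through Fact~\ref{Fac:Descend}, and in Corollary~\ref{Cor:Consequences}.

\section{Seifert fibred spaces}
\label{Sec:Seifert}

We work in the PL category.
Apart from infinite covers, three-manifolds are compact and orientable.
We write $N \cut F$ for $N$ cut along $F$.

The \emph{name} of a closed oriented Seifert fibred space has three parts:
the surface underlying the base orbifold,
the multiset of invariants $\beta_i/p_i \in \QQ/\ZZ$ of the singular fibres,
and the Euler number $e \in \QQ$.
These satisfy $e + \sum \beta_i/p_i \in \ZZ$, and they determine the manifold.
If there is boundary then $e$ is omitted.
Reversing the orientation negates $e$ and all the invariants.
We write $\chi$ for the orbifold Euler characteristic.
The following facts are standard; see~\cite{ScottGeom}.

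\begin{fact}
\label{Fac:Geometry}
A closed manifold is Seifert fibred if and only if it has a geometry other than $\HH^3$ and Sol.
If the base has $\chi < 0$ then the geometry is $\HH^2 \times \RR$ when $e = 0$ and $\SLt$ otherwise.
The fibration is unique up to homeomorphism if the base has $\chi < 0$, or if the geometry is Nil.
\end{fact}

\begin{fact}
\label{Fac:Essential}
A Seifert fibred space whose base has $\chi < 0$ is irreducible and boundary-irreducible.
Every essential annulus in it is isotopic to a vertical one.
If the base is a turnover then every embedded torus is compressible.
\end{fact}

\begin{fact}
\label{Fac:Pullback}
Pulling back along an orbifold cover of the base, of degree $d$, multiplies $e$ by $d$.
At a point of local degree $j$, the invariant of the fibre is multiplied by $j$.
\end{fact}

We also need the following consequence of geometrisation; see also~\cite{MeeksScott}.

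\begin{fact}
\label{Fac:Descend}
If a finite cover of a closed manifold $M$ has geometry $X$, then so does $M$.
\end{fact}

\section{Barycentric subdivisions}
\label{Sec:Subdivide}

After subdividing twice, we may assume that the given triangulation $\calT$ is a simplicial complex.

\begin{definition}
A polyhedron $Z$, of dimension at most two, has \emph{complexity at most $m$} if an ambient isotopy makes it a simplicial complex, with each simplex lying linearly in a tetrahedron of $\calT$, and with at most $m$ simplices in each closed tetrahedron.
We say that $Z$ is \emph{bounded} if $m$ can be taken to be a universal constant.
\end{definition}

The next lemma is a local form of a classical argument~\cite[Chapter~1]{Zeeman}.

\begin{lemma}
\label{Lem:Bounded}
If $Z$ has complexity at most $m$ then it is isotopic to a subcomplex of $\calT^{(3m)}$.
\end{lemma}

\begin{proof}
Suppose that $s$ is a linear simplex whose boundary is a subcomplex of a linear subdivision of $\calT$.
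Form a derived subdivision as follows: whenever the interior of a simplex $\tau$ meets the interior of $s$, put the new vertex of $\tau$ in this intersection.
Then $\tau \cap s$ is the cone from that vertex on $\bdy\tau \cap s$.
By induction on the dimension of $\tau$, the simplex $s$ becomes a subcomplex.

These choices are made inside the open simplex of $\calT$ containing the interior of $s$.
So one subdivision deals with one simplex of $Z$ in every open simplex of $\calT$ simultaneously.
We treat the vertices of $Z$, then the edges, and then the triangles, using $m$ subdivisions for each.
Finally, derived subdivisions are isotopic to barycentric ones.
\end{proof}

Conversely, fix a universal constant $k$.
Anything bounded with respect to $\calT^{(k)}$, or with respect to a submanifold triangulated by a subcomplex of it, is bounded with respect to $\calT$.

\section{Least area tori}
\label{Sec:Walls}

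In this section and the next, $M$ and $\calT$ are as in Theorem~\ref{Thm:Knot}.
Let $h \in \pi_1(M)$ be the regular fibre.
The triangle group $G = \pi_1(M)/\langle h \rangle$ acts on $\HH^2$.
It is also the deck group of the cover $\hM \cong \HH^2 \times S^1$ corresponding to $\langle h \rangle$.
Let $\rho \colon \hM \to \HH^2$ be the equivariant projection.
Fix a lift $v \in \HH^2$ of the cone point of order $r$.
Set $\delta = 1/100$.

\begin{lemma}
\label{Lem:Axes}
There is a primitive hyperbolic element $g \in G$ so that the $G$--translates of its axis satisfy the following.
\begin{enumerate}
\item Each misses $v$ and subtends an angle less than $\delta$ at $v$.
\item Every ray from $v$ crosses one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c_1, c_2, c_3$ be the cosines of $\pi/p, \pi/q, \pi/r$.
Set
\[
\Lambda = c_1^2 + c_2^2 + c_3^2 + 2c_1c_2c_3 - 1.
\]
So $0 < \Lambda \leq 4$.
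In the triangle with these three angles, the altitude $a$ from $v$ satisfies $\sinh a = \sqrt{\Lambda}/\sin(\pi/r)$.
The $2r$ triangles about $v$ cover the ball of radius $a$, and they do not overlap the triangles about any other point of $G \cdot v$.
So distinct points of $G \cdot v$ are at least $2a$ apart.

The rotations about the other two vertices lift to matrices with traces $2c_1$ and $2c_2$, whose product has trace $-2c_3$.
By Fricke's identity, their commutator has trace $4\Lambda + 2$.
So it is hyperbolic, and its translation length $\ell$ satisfies $\sinh(\ell/2) = 2\sqrt{\Lambda(\Lambda+1)}$.
Let $g$ be its primitive root.

Suppose that a translate of the axis is at distance $d$ from $v$.
The corresponding conjugate of the commutator moves $v$ a distance $t \geq 2a$, where $\sinh(t/2) = \cosh d \, \sinh(\ell/2)$.
Thus $1/\cosh d \leq 2\sqrt{5}\sin(\pi/r)$.
The angle subtended at $v$ is $2\arcsin(1/\cosh d)$, which is less than $\delta$ because $r \geq 3000$.

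The axis projects to a closed geodesic $\gamma$ in the turnover.
As $\gamma$ is connected, its complementary components are open discs.
The one containing the image of $v$ contains no other cone point.
For otherwise $\gamma$ would lie in a disc with at most one cone point, and $g$ would have finite order.
So this component lifts to a bounded polygon about $v$, which proves (2).
\end{proof}

We use the PL least area surfaces of Jaco and Rubinstein~\cite{JR}.
These satisfy the theorems of Freedman, Hass and Scott~\cite[Sections~3, 5 and~6]{FHS}.
We need the following.

\begin{theorem}[\cite{JR, FHS}]
\label{Thm:LeastArea}
Suppose that $N$ is a closed, orientable, irreducible, triangulated three-manifold.
Every $\pi_1$--injective map $T^2 \to N$ is homotopic to a PL least area map, which is a normal immersion.
Such maps have the following properties.
\begin{enumerate}
\item Their lifts to finite covers of $N$, defined on finite covers of $T^2$, are least area.
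\item One that is homotopic to an embedding is either an embedding or double covers a one-sided embedded surface.
\item Two that are homotopic to disjoint maps have disjoint or identical images.\qed
\end{enumerate}
\end{theorem}

The preimage of $\langle g \rangle$ in $\pi_1(M)$ is a copy of $\ZZ^2$.
Let $f \colon T^2 \to M$ be a least area map carrying this subgroup.
Its lifts to $\hM$ are maps of $S^1 \times \RR$, one for each coset of $\langle g \rangle$ in $G$.
We call these the \emph{walls}.
Each wall has an \emph{axis}, which is a translate of the axis of $g$.
Two walls are \emph{linked} if their axes cross or coincide.
In particular, a wall is linked to itself.

\begin{lemma}
\label{Lem:Walls}
Each wall is an embedded normal annulus.
Walls that intersect are linked.
\end{lemma}

\begin{proof}
Suppose that $P$ and $Q$ are walls with disjoint axes.
Since $G$ is discrete and cocompact, the axes have no common endpoint.
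High powers of the translations along them generate a Schottky group, contained in a surface subgroup of finite index in $G$.
In the quotient by the Schottky group, the axes become disjoint simple closed geodesics.
By Scott's theorem~\cite{ScottLERF}, the same holds in $\HH^2/G'$ for some torsion-free $G'$ of finite index in $G$.

So, in the circle bundle $\hM/G'$, the walls $P$ and $Q$ cover least area tori which are homotopic to disjoint, non-parallel, embedded vertical tori.
Their fundamental groups are self-normalising, so neither double covers a one-sided surface.
By Theorem~\ref{Thm:LeastArea} they are embedded and disjoint.
Thus so are $P$ and $Q$.
Every wall is unlinked from some other wall, so the lemma follows.
\end{proof}

We perturb $f$ so that it meets the edges of $\calT$ in distinct points.
We then straighten its normal arcs and discs.
Lemma~\ref{Lem:Walls} continues to hold.

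Each wall is properly homotopic to the vertical annulus over its axis, by a homotopy moving points a uniformly bounded distance.
So it cuts $\hM$ into two sides.
Outside a uniform neighbourhood of the axis, these agree with the preimages of the two half-planes.
Let $H_P$ be the closed side of $P$ that corresponds to the half-plane \emph{not} containing $v$.
The sets $H_P$ form a locally finite family.
Define
\[
U = \hM - \bigcup_P H_P.
\]
This is a union of components of the complement of the walls.

Let $S^1$ be the circle of directions at $v$.
The \emph{shadow} of $P$ is the closed arc of $S^1$ subtended by its axis.
Choose a point $d_P$ in the shadow of each wall $P$, so that no two of these points are antipodal.
Linked walls have intersecting shadows, so
\begin{equation}
\label{Eq:Linked}
|d_P - d_Q| \leq 2\delta \quad \text{whenever $P$ and $Q$ are linked.}
\end{equation}

\begin{lemma}
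\label{Lem:Direction}
The closure of $U$ is compact.
There is a continuous map $\phi \colon \hM - U \to S^1$ so that $\phi(x)$ is within $2\delta$ of $d_P$ whenever $x \in H_P$.
If $\rho(x)$ is sufficiently far from $v$, then $\phi(x)$ is within $4\delta$ of the direction of $\rho(x)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{Lem:Axes}(2), the interiors of finitely many shadows cover $S^1$.
So every point that is far enough from $\rho^{-1}(v)$ lies in some $H_P$.
This gives compactness.

Suppose that $P$ and $Q$ have disjoint shadows.
Then $P$ and $Q$ are disjoint, by Lemma~\ref{Lem:Walls}.
The ends of $P$ lie outside $H_Q$, so all of $P$ does.
Likewise $Q$ lies outside $H_P$.
As $H_P$ is connected, it misses $H_Q$.

Enlarge the sets $H_P$ to open sets, keeping disjoint pairs disjoint, and take a subordinate partition of unity $\{\psi_P\}$ on $\hM - U$.
Let $\phi(x)$ be the direction of the vector $\sum \psi_Q(x) \, d_Q$.
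If $x \in H_P$ then every $d_Q$ that contributes is within $2\delta$ of $d_P$, and hence so is $\phi(x)$.
Finally, in this situation $\rho(x)$ is a bounded distance from the half-plane behind the axis of $P$.
So, when $\rho(x)$ is far from $v$, its direction is within $2\delta$ of $d_P$.
\end{proof}

\section{A knot that misses a torus}
\label{Sec:Knot}

Lift $\calT$ to $\hM$.
The walls cut each edge into \emph{segments} and each face into \emph{regions}.
Regions are convex, so a region meets each side of its face in at most one segment.
The \emph{frontier} of a region is the part of its boundary lying in the walls.

A region is a \emph{band} if it meets exactly two sides of its face and contains no vertex.
A band separates the vertex common to these two sides, called its \emph{corner}, from the third side.
The bands with a given corner are ordered by distance from that corner.

\begin{definition}
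A segment with both ends on walls is \emph{blocking} if no wall is linked to both of those walls.
A band is \emph{blocking} if both of its segments are.
A region is \emph{special} if
\begin{itemize}
\item it contains a vertex of its face, or
\item it meets all three sides of its face, or
\item it is the blocking band furthest from some corner of its face.
\end{itemize}
\end{definition}

Any two regions are separated by a normal arc, so at most one meets all three sides.
Thus each face has at most seven special regions.
The definition is $G$--invariant, so it descends to $M$.

Suppose that $x$ is a segment containing no vertex, and choose one of its ends.
Travel from that end along the edge, away from $x$, until the edge finishes.
Let $P_1, P_2, \ldots, P_n$ be the walls crossed, in order and with repetitions.
We say that $P_j$ is \emph{visible} if it is linked to $P_i$ for all $i < j$.
The set of visible walls contains $P_1$, and all its members are linked to $P_1$.

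\begin{lemma}
\label{Lem:Visible}
Suppose that $R$ is a blocking band which is not special.
Let $x$ and $x'$ be its segments.
Then the same walls are visible from $x$ and from $x'$, both in the direction of the corner and in the opposite direction.
\end{lemma}

\begin{proof}
Let $w$ be the corner.
A normal arc that starts between $x$ and $w$ cannot cross $R$, so it finishes between $x'$ and $w$.
Thus we meet the same arcs travelling to $w$ from $x$ as from $x'$, though perhaps in a different order.
Two arcs that are met in different orders must cross, so their walls are linked.
Hence the reordering does not affect which walls are visible.

Now consider the opposite direction.
As $R$ is not special, there is a blocking band $R'$ further from $w$.
An arc met after $R'$ does not contribute a visible wall, because that wall would be linked to the walls at both ends of a blocking segment.
So only the arcs between $R$ and $R'$ matter.
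These are the same on the two sides, and we finish as before.
\end{proof}

\begin{lemma}
\label{Lem:Cluster}
The following hold.
\begin{enumerate}
\item The map $\phi$ sends each component of the frontier of a region into an arc of length $48\delta$.
\item Suppose that $\Delta$ is a tetrahedron and $C$ is a component of the complement of the walls in $\bdy\Delta$.
Then $\phi$ does not send the frontier of $C$ onto $S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Sort the normal arcs that contribute to the frontier of a region $R$ by their normal type and by the side on which $R$ lies.
There are at most six classes.
Two arcs in the same class must meet, as otherwise one would separate the other from $R$.
So their walls are linked.
By~\eqref{Eq:Linked} and Lemma~\ref{Lem:Direction}, the image under $\phi$ of each class lies in an arc of length $8\delta$.
This proves (1).

For (2) we argue in the same way with the boundaries of the normal discs.
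There are at most fourteen classes, and $112\delta < 2\pi$.
\end{proof}

We now extend $\phi$ over the part of the one-skeleton lying in $U$.
Over vertices, and over segments containing a vertex, we extend it arbitrarily.
Every region containing such a segment is special.

For each finite non-empty set of walls, choose a member once and for all.
Suppose that $x \subset U$ is a segment containing no vertex, with ends $x^-$ and $x^+$.
Let $d^\pm(x) = d_P$, where $P$ is the chosen member of the set of walls visible from $x^\pm$.
Note that $d^\pm(x)$ is within $4\delta$ of $\phi(x^\pm)$.
Define $\phi$ along $x$ to run through the points
\[
\phi(x^-), \quad d^-(x), \quad d^+(x), \quad \phi(x^+)
\]
in turn, taking the shortest arc each time.
This is well defined because $d^-(x)$ and $d^+(x)$ are not antipodal.
For an oriented region $R \subset U$, let $z(R)$ be the degree of $\phi$ on $\bdy R$.

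\begin{lemma}
\label{Lem:DegreeZero}
If $R \subset U$ is not special then $z(R) = 0$.
\end{lemma}

\begin{proof}
Suppose that $R$ meets at most one side of its face.
Then its frontier is connected.
By Lemma~\ref{Lem:Cluster}, the image $\phi(\bdy R)$ lies in an arc of length $56\delta$.

Suppose that $R$ is a band which is not blocking.
Then the walls at the ends of one of its segments are linked to a common wall.
So the values of $\phi$ at these two ends differ by at most $8\delta$.
Hence the images of both components of the frontier, and the points $d^\pm$ for both segments, lie in an arc of length $112\delta < \pi$.
So all of $\phi(\bdy R)$ lies in this arc.

Finally, suppose that $R$ is a blocking band, with segments $x$ and $x'$ oriented away from the corner.
By Lemma~\ref{Lem:Visible} we have $d^\pm(x) = d^\pm(x')$.
So the middle arcs of $\phi|x$ and $\phi|x'$ cancel.
What remains of $\phi|\bdy R$ is a pair of loops, based at $d^-(x)$ and $d^+(x)$, each lying in an arc of length $56\delta$.
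\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Knot}]
Define a graph $\Gamma$ as follows.
Its vertices are the pairs $(\Delta, C)$, where $\Delta$ is a tetrahedron of $\calT$ and $C$ is a component of $\bdy\Delta - f(T^2)$.
It has an edge for each special region, joining the two vertices that contain this region.
We map $\Gamma$ to $M - f(T^2)$.
Each edge crosses its region once, and the edges at $(\Delta, C)$ are joined by paths in $C$, pushed slightly into $\Delta$.
Let $\widehat\Gamma$ be the corresponding graph in $\hM$.

By Lemma~\ref{Lem:DegreeZero}, and as $U$ has compact closure, the numbers $z(R)$ define a finite one-chain $z$ in $\widehat\Gamma$.
We claim that $z$ is a cycle.
Consider a vertex $(\Delta, C)$ with $C \subset U$, and orient the regions in $C$ using $\bdy\Delta$.
In the sum of their boundaries the segments cancel, leaving a cycle in the frontier of $C$.
By Lemma~\ref{Lem:Cluster}(2), the degree of $\phi$ on this cycle is zero.
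This proves the claim.

We next show that $z$ is non-zero in $H_1(\hM)$.
For a face $\sigma$, the map $\phi$ is defined on all of $\sigma$ except for the interiors of the regions in $U$.
So the intersection number of $z$ and $\sigma$ is the degree of $\phi$ on $\bdy\sigma$.
Choose a disc $D \subset \HH^2$ about $v$ so that the solid torus $\rho^{-1}(D)$ contains $z$.
Far outside this solid torus, choose a simplicial loop $c$ which is null-homologous in $\hM$ and whose projection winds once about $v$.
Then $c$ bounds a simplicial two-chain.
The intersection number of $z$ with this chain is the degree of $\phi$ on $c$.
By Lemma~\ref{Lem:Direction} this is $\pm 1$.
So $z$ does not bound in $\rho^{-1}(D)$, and hence does not bound in $\hM$.

It follows that $\pi_1(\Gamma)$ has non-trivial image in $\pi_1(M)$.
So some embedded cycle of $\Gamma$ is non-trivial in $\pi_1(M)$.
We realise it as a knot $K$ disjoint from $f(T^2)$.

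The knot $K$ misses the edges of $\calT$ and crosses each face at most seven times.
Its arcs in a tetrahedron $\Delta$ are obtained by pushing in paths, which lie in distinct components $C$.
The boundary of a normal disc separates $\bdy\Delta$ and crosses each edge at most once.
So each $C$ meets each edge of $\Delta$ in at most one segment.
As regions are convex, each path may be taken to consist of at most seven straight pieces.
Thus $K$ is bounded, and we apply Lemma~\ref{Lem:Bounded}.
\end{proof}

\section{Parallelity bundles}
\label{Sec:Parallelity}

We recall a construction that goes back to Kneser; see~\cite[Section~5]{Composite} and~\cite[Section~8]{LS}.
Suppose that $F$ is a two-sided normal surface in a triangulated three-manifold $N$.
It cuts the edges, faces and tetrahedra into pieces.
A piece is \emph{parallel} if it lies between two points of $F$ in an edge, between two arcs of the same type in a face, or between two discs of the same type in a tetrahedron.

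A thin regular neighbourhood in $N \cut F$ of the union of the parallel pieces is an $I$--bundle $\calB$ over a compact surface.
Its \emph{horizontal boundary} $\bdy_h \calB$ is its intersection with the two copies of $F$.
The one-skeleton meets $\calB$ in fibres, and every component of $\calB$ contains such a fibre.

Let $\iota$ be the involution of $\bdy_h \calB$ that exchanges the ends of each fibre.
It is free, and it reverses the orientation inherited from $\bdy(N \cut F)$.
So $\iota$ preserves no component of the frontier of $\bdy_h \calB$ in the copies of $F$.
Suppose that $\beta \subset \bdy_h \calB$ is a simple curve or arc, disjoint from $\iota\beta$.
Then the fibres meeting $\beta$ form an embedded annulus or disc, denoted $\beta \times I$.
After a small isotopy of $\beta$, this misses the one-skeleton.

\begin{lemma}
\label{Lem:Guts}
Let $F_+$ be one of the copies of $F$.
Then the closure $Y$ of $F_+ - \bdy_h \calB$ is a bounded surface in $N$.
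\end{lemma}

\begin{proof}
The surface $Y$ meets only those points, arcs and discs of $F$ that are adjacent to a non-parallel piece of the same edge, face or tetrahedron.
There are at most two of these in an edge, six in a face, and ten in a tetrahedron.
In each such disc, $Y$ is the complement of a neighbourhood of some of the sides and corners.
\end{proof}

The \emph{weight} of a surface is its number of intersections with the one-skeleton.

\section{Finding a simplicial fibre}
\label{Sec:Fibre}

A \emph{ribbon} in a Seifert fibred space is an annulus, in the interior, which is a union of regular fibres.

\begin{proposition}
\label{Prop:Ribbon}
Suppose that $N$ is an irreducible triangulated three-manifold and that $S$ is an incompressible torus in its interior.
Suppose that a component $W$ of $N \cut S$ is Seifert fibred over an orbifold with $\chi < 0$.
Then some ribbon of $W$ is bounded in $N$.
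\end{proposition}

\begin{proof}
We first find a bounded subsurface of $S$.
If this is not yet a ribbon, we cut along it and repeat the argument with an annulus.

\medskip
\noindent\emph{Step 1: the torus.}
Isotope $S$ to be normal and of least weight.
Let $S_+$ be a copy of $S$ in $\bdy W$.
Let $\calB$, $\iota$ and $Y \subset S_+$ be as in Section~\ref{Sec:Parallelity}.

\begin{claim}
Suppose that $\beta \subset \bdy_h \calB$ is an essential simple closed curve in $S_+$, disjoint from $\iota\beta$.
Then $\beta$ has the slope of the fibre.
\end{claim}

Suppose not.
The annulus $\beta \times I$ is incompressible.
By Fact~\ref{Fac:Essential} it is inessential in $W$, so it is parallel to an annulus $S_0 \subset S_+$.
If $S_0$ misses the one-skeleton, then we slide $\beta \times I$ across a fibre of $\calB$ that lies in an edge.
After this $S_0$ meets the one-skeleton.
Replacing $S_0$ by $\beta \times I$ gives a torus isotopic to $S$ and of smaller weight.
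This proves the claim.

If some component of $\bdy Y$ is essential in $S_+$, then by the claim it is a fibre.
A collar of it in $Y$ is then isotopic to a ribbon.
It is bounded by Lemma~\ref{Lem:Guts}, and we are done.

Otherwise, one component $R$ of $S_+$ cut along $\bdy Y$ is a torus with some discs removed.
Suppose that $R \subset \bdy_h \calB$.
If $\iota R \neq R$ then every simple closed curve in $R$ is disjoint from its image, contradicting the claim.
If $\iota R = R$ then $\iota$ extends to a free orientation-reversing involution of the torus.
The quotient Klein bottle has two essential two-sided simple closed curves, which we may take to miss the discs.
They lift to curves of two different slopes, each disjoint from its image.
This again contradicts the claim.
So $R \subset Y$, and $R$ is bounded.

\medskip
\noindent\emph{Step 2: the annulus.}
By Lemma~\ref{Lem:Bounded} we may assume that $R$ is a subcomplex of a universally bounded iterated subdivision.
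Ungluing the faces that lie in $R$ gives a triangulated manifold $N'$.
The rest of $S$ is a union $D$ of discs, properly embedded in $N'$, with $\bdy D = \bdy R$.
Cutting $N'$ along $D$ gives $N \cut S$.
In particular, $N'$ is irreducible.

Call an annulus $A \subset N'$ \emph{admissible} if, after an isotopy of $N'$ fixing $\bdy N'$, it misses $D$ and is an essential annulus in $W$.
Such annuli exist, since the boundary of an essential annulus in $W$ can be moved off the copies of $D$.
Given $A$, we move $D$ and $W$ so that $A$ lies in $W$ and misses $D$.
As $N' \cut A$ is irreducible, an innermost circle argument gives the following.
\begin{itemize}
\item[$(*)$] Suppose that a disc is properly embedded in $N' \cut A$, with boundary missing $\bdy R$.
Then $D$ can be isotoped off this disc, relative to $\bdy D$ and in the complement of $A$.
\end{itemize}

Choose an admissible annulus $A$ of least weight.
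We may take $A$ to be normal.
Indeed, each of the usual normalisation moves~\cite[Section~3.3]{Matveev} is either an isotopy supported away from $\bdy R$, or a surgery along a disc as in $(*)$.
Here we use that $\bdy R$ is a union of edges which $A$ does not meet.
Such a disc may be assumed to lie in $W$, where $A$ is essential.
So the surgery yields another admissible annulus.

By Fact~\ref{Fac:Essential} we may assume that $A$ is vertical in $W$.
For a component $V$ of $W \cut A$, let $O_V$ be its base orbifold and let $j_V$ be the number of copies of $A$ in $\bdy V$.
The sum of the numbers $\chi(O_V) - j_V/2$ is the Euler characteristic of the base of $W$.
So we may choose $V$ with $\chi(O_V) < j_V/2$.
Let $A_+$ be a copy of $A$ in $\bdy V$.
From now on $\calB$, $\iota$ and $Y \subset A_+$ refer to the normal surface $A$ in $N'$.

\begin{claim}
No spanning arc $\beta$ of $A_+$ lies in $\bdy_h \calB$ and is disjoint from $\iota\beta$.
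\end{claim}

Suppose that $\beta$ is such an arc.
The disc $Q = \beta \times I$ is bounded by $\beta$, by $\iota\beta$, and by two fibres in $\bdy N' - \bdy R$.
By $(*)$ we may assume that $Q \subset V$.

Suppose that $\bdy Q$ is essential in $\bdy V$.
Then $V$ is a fibred solid torus, of multiplicity $m \geq 1$ say, and $Q$ is a meridian disc.
So $\bdy Q$ crosses the copies of $A$ at least $j_V m$ times.
But $1/m < j_V/2$, so $j_V m > 2$.
This is impossible, since $\bdy Q$ meets the copies of $A$ in only two arcs.

So $\bdy Q$ bounds a disc in $\bdy V$, to which $Q$ is parallel.
As $\bdy Q$ has zero intersection number with the core of $A_+$, the arc $\iota\beta$ also spans $A_+$.
Thus this disc consists of a rectangle $A_0 \subset A_+$, between $\beta$ and $\iota\beta$, and two bigons in $\bdy W$.
Replacing $A_0$ by $Q$ gives an annulus which misses $D$ and is isotopic to $A$ in $W$.
So it is admissible.
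One side of $A_0$ runs along $\bdy A$ from an end $b$ of $\beta$ to $\iota b$.
These two points lie on different normal arcs, so $A_0$ meets the one-skeleton.
Hence the weight has decreased, which proves the claim.

We deduce that $Y$ contains a core curve of $A_+$.
For if not, some component $\Omega$ of $\bdy_h \calB$ contains a spanning arc of $A_+$.
By the claim, $\iota\Omega = \Omega$, and no component of the frontier of $\Omega$ is a spanning arc.
So $\Omega$ is obtained from $A_+$ by removing discs and boundary half-discs.
The involution $\iota$ permutes these freely, so it extends to a free orientation-reversing involution of the annulus.
The quotient is a M\"obius band.
An essential arc in it, missing the holes, lifts to a spanning arc disjoint from its image.
This contradicts the claim.

By Lemma~\ref{Lem:Guts} the surface $Y$ is bounded.
So its interior contains a bounded annular neighbourhood of a core curve of $A$.
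This is the required ribbon.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Fibre}]
By Lemma~\ref{Lem:Bounded} it suffices to find a bounded ribbon.
If $M$ has boundary, we apply Proposition~\ref{Prop:Ribbon} to a boundary-parallel torus.
Suppose that $M$ is closed and its base is not a turnover.
Then the base contains an essential two-sided simple closed curve.
The torus over it is incompressible, and some complementary piece has $\chi < 0$.
So Proposition~\ref{Prop:Ribbon} applies again.

Suppose finally that the base is a turnover.
Let $K$ be the knot given by Theorem~\ref{Thm:Knot}.
Its exterior $N$ is triangulated by a subcomplex of a universally bounded iterated subdivision of $\calT$.
As $K$ does not lie in a ball, $N$ is irreducible.
Also, $\pi_1(N)$ contains a subgroup $Z \cong \ZZ^2$ which injects into $\pi_1(M)$.
In particular $N$ is not a solid torus, so $\bdy N$ is incompressible.

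Every embedded torus in $M$ is compressible.
So $Z$ is not conjugate into $\bdy N$ or into a JSJ torus of $N$.
By the characteristic submanifold theorem~\cite{JS, Johannson}, it is conjugate into a Seifert fibred piece $W$ of the JSJ decomposition.
The orbifold group of the base of $W$ is virtually free, so $Z$ contains a non-zero power of the fibre.
Hence the fibre of $W$ is non-trivial in $\pi_1(M)$.

Let $S$ be a component of $\bdy W$.
It compresses in $M$.
It contains a fibre of $W$, so it does not lie in a ball.
Therefore $S$ bounds a solid torus in $M$.
This cannot contain $W$, because of $Z$.
It must contain $K$, because $S$ is incompressible in $N$.
So $S$ is the only component of $\bdy W$, and $M$ is a Dehn filling of $W$.

The filling slope is not the fibre, so the fibration of $W$ extends over $M$.
As $\pi_1(W)$ surjects onto $\pi_1(M)$, it is not virtually abelian, so the base of $W$ has $\chi < 0$.
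We now apply Proposition~\ref{Prop:Ribbon} to $N$ and $S$, first pushing $S$ into the interior if $S = \bdy N$.
\end{proof}

\section{Certificates for Seifert fibred spaces}
\label{Sec:Certificates}

\subsection{Some problems in \NP}
\label{Sec:Known}

We rely on the following results, all for triangulated orientable three-manifolds.
\begin{enumerate}
\item Recognising elliptic manifolds is in \NP, and naming them is in \FNP~\cite[Theorems~1.1 and~1.2]{LS}.
\item Recognising $S^2 \times S^1$ is in \NP~\cite[Theorem~3]{Ivanov}.
\item Recognising Seifert fibred spaces with non-empty boundary is in \NP.
So is deciding whether such a space is homeomorphic to the one with given Seifert data~\cite[Theorems~1.1 and~1.2]{JacksonNP}.
\item Deciding whether a manifold fibres over the circle is in \NP~\cite[Theorem~5.5]{Baroni}.
\item Deciding whether the class dual to a given cocycle has a given Thurston norm is in \NP~\cite[Theorem~1.5]{Knottedness}.
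\end{enumerate}

The Seifert data in (3) may be taken to have size polynomial in $|\calT|$.
This is clear if the base has $\chi \geq 0$, so suppose that $\chi < 0$; then in fact $\chi \leq -1/6$.
The genus and the number of cone points are bounded in terms of the rank of the fundamental group, which is $O(|\calT|)$.
By~\cite[Section~3]{JacksonNP} there is a fundamental horizontal surface whose degree is the least common multiple of the multiplicities.
Its Euler characteristic is at most exponential in $|\calT|$, and hence so is its degree.

Homology is computable in polynomial time~\cite{KannanBachem}.
A cover of bounded degree is specified by labelling the faces of $\calT$ with permutations.
It can be built, along with its deck group, in polynomial time.

By (3), we may now assume that $M$ is closed.
We fix an orientation of $M$.

\subsection{Hyperbolic base: the general case}
\label{Sec:General}

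Let $k$ be the constant from Theorem~\ref{Thm:Fibre}.
The certificate consists of:
\begin{enumerate}
\item an annulus $A$ which is a subcomplex of $\calT^{(k)}$;
\item a closed surface $\Sigma$ and a multiset $s$ of non-zero elements of $\QQ/\ZZ$;
\item certificates that the manifolds $E$ and $E'$, defined below, are Seifert fibred, with data
$(\Sigma \text{ minus two discs}, \, s)$ and $(\Sigma \text{ minus one disc}, \, s \cup \{1/3\})$ respectively;
\item if $\Sigma$ is non-orientable, a double cover of $M$.
\end{enumerate}
Here $E$ is the exterior of $\bdy A$.
Let $K$ be one component of $\bdy A$.
Let $\mu$ be its meridian and let $\lambda$ be the longitude given by $A$, with relative orientation determined by that of $M$.
Then $E'$ is obtained from $E$ by filling along $3\mu + \lambda$.
Both can be triangulated in polynomial time.
The verifier checks (3), and checks that the orbifold given by $\Sigma$ and $s$ has $\chi < 0$.

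Suppose that these checks succeed.
The annulus $A \cap E$ joins distinct boundary components of $E$, so it is essential.
By Fact~\ref{Fac:Essential} it is isotopic to a vertical annulus.
So the fibre slopes on $\bdy E$ are longitudes.
Thus the fibration extends over $M$, with base surface $\Sigma$ and with $\bdy A$ a pair of regular fibres.

Let $s_0$ be the true multiset of invariants of $M$.
The filling adds a fibre with invariant $1/3$.
The homeomorphisms in (3) might reverse orientation, so we know only that $s = \pm s_0$ and $s \cup \{1/3\} = \pm(s_0 \cup \{1/3\})$.
If $s \neq s_0$ then both signs are negative, which forces $1/3 = -1/3$ in $\QQ/\ZZ$.
So $s = s_0$.

It remains to compute $e$.
If $\Sigma$ is orientable then the kernel of
\[
H_1(\bdy N(K); \QQ) \to H_1(M - K; \QQ)
\]
is spanned by $\mu + e\lambda$.
If $\Sigma$ is non-orientable then it is spanned by $\lambda$.
In that case the verifier checks that $A$ lifts to the cover in (4), and that the kernel for a lift of $K$ is not spanned by the longitude.
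So the cover is pulled back from the orientation cover of $\Sigma$, and its Euler number is $2e$.

Thus the certificate proves that $M$ is Seifert fibred and determines its name as an \emph{oriented} manifold.
It exists for every closed manifold covered by Theorem~\ref{Thm:Fibre}.

\subsection{Hyperbolic base: small turnovers}
\label{Sec:Small}

The certificate consists of:
\begin{enumerate}
\item a regular cover $M' \to M$, whose deck group $Q$ has order at most a universal constant;
\item for each cyclic subgroup $C \leq Q$, including the trivial one, a certificate as in Section~\ref{Sec:General} for $M'/C$, with the orientation lifted from $M$.
\end{enumerate}
The verifier checks (2).
It also checks that $M'$ is a circle bundle over an orientable surface $\Sigma$, and that $Q$ acts faithfully on $H^1(M'; \QQ)$.

Suppose that these checks succeed.
By Facts~\ref{Fac:Geometry} and~\ref{Fac:Descend}, the manifold $M$ is Seifert fibred.
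The deck transformation given by its regular fibre rotates the fibres of $M'$, so acts trivially on cohomology, and so is trivial.
Thus $M'$ is pulled back along $\Sigma \to B = \Sigma/Q$, where $B$ is the base of $M$.
This gives $\chi(B) = \chi(\Sigma)/|Q|$ and $e(M) = e(M')/|Q|$.

For $H \leq Q$, let $\nu(H)$ be the formal sum of the invariants of the singular fibres of $M'/H$.
Consider a singular fibre of $M$, with invariant $t$ and local group $Z \leq Q$.
The fibres of $M'/H$ above it correspond to the orbits of $Z$ on $Q/H$.
By Fact~\ref{Fac:Pullback}, an orbit of size $j$ gives the invariant $jt$.
Since $Z$ is cyclic, the number of orbits of each size is a linear function of the permutation character of $Q/H$.
So $\nu(H)$ is also a linear function of this character.

By Artin's induction theorem~\cite[Section~13.1]{Serre}, the trivial character is a rational combination $\sum a_C \, \mathrm{Ind}_C^Q 1$ over the cyclic subgroups.
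Therefore
\[
\nu(Q) = \sum_C a_C \, \nu(C).
\]
So the verifier can compute the invariants of $M$.
Together with $\chi(B)$ these give the Euler characteristic of the surface underlying $B$.
The verifier accepts only if this is two, and then it has the name of $M$.

We now show that the certificate exists when $B$ is one of the finitely many hyperbolic turnovers excluded from Theorem~\ref{Thm:Fibre}.
For each such $B$, fix a regular cover by a surface.
Let $\Sigma$ be the mod five homology cover of that surface, and pull back to obtain $M'$.
The deck group $Q$ acts faithfully on $H^1(\Sigma; \QQ) \subset H^1(M'; \QQ)$.
It contains $(\ZZ/5)^4$, so each cyclic subgroup $C$ has index at least $125$.
As $\chi(B) \leq -1/42$, we have $\chi(\Sigma/C) < -1$.
So $\Sigma/C$ is not a turnover, and the certificates in (2) exist.

\subsection{Flat, Nil and Sol manifolds}
\label{Sec:Solvable}

The certificate consists of:
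\begin{enumerate}
\item a regular cover $M' \to M$, whose deck group $Q$ has order at most six;
\item a certificate that $M'$ fibres over the circle;
\item certificates that the Thurston norm vanishes on a basis of $H^1(M'; \ZZ)$.
\end{enumerate}
These prove that $M'$ is a torus bundle or is $S^2 \times S^1$.
If $b_1(M') = 3$ then it is the three-torus.
If $b_1(M') = 2$ then it is a circle bundle over the torus with Nil geometry.
If $b_1(M') = 1$, then $M'$ has Sol geometry exactly when the first homology of its twelve-fold cyclic cover has rank one and non-trivial torsion.
By Fact~\ref{Fac:Descend}, in each of these three cases we have certified the geometry of $M$.
Conversely, every flat, Nil or Sol manifold has such a cover.

The six orientable flat manifolds are distinguished by their first homology, so these can be named.

For Nil manifolds we further require that $Q$ acts faithfully on $H^1(M'; \QQ) \cong \QQ^2$.
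As in Section~\ref{Sec:Small}, this says that $M'$ is pulled back from a torus cover of the base, with $Q$ being the point group.
The action of $Q$ on $\QQ^2$ determines which of the seven possible orbifolds is the base.
We reorient $M$ so that $e > 0$.
Then $e = n/|Q|$, where $n$ is the order of the torsion in $H_1(M')$.

If the base is not a turnover then all the invariants equal $1/2$, and we are done.
Suppose that the base is $S^2(3,3,3)$, $S^2(2,4,4)$ or $S^2(2,3,6)$.
So $Q$ is cyclic of order $m = 3$, $4$ or $6$.
The congruence $e + \sum \beta_i/p_i \in \ZZ$ determines the invariants, unless $e$ is an integer.
In that case they are $\epsilon/p_1, \epsilon/p_2, \epsilon/p_3$ for some sign $\epsilon$, which we find as follows.

Choose $a \in \pi_1(M)$ mapping to a generator of $Q$.
Choose $x \in \pi_1(M')$ which is non-zero in $H_1(M'; \QQ)$.
Then
\[
a^m = h^j \quad \text{and} \quad [x, axa^{-1}] = h^l
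\]
for some integers $j$ and $l \neq 0$, where $h$ is the fibre.
The element $a$ acts on the plane as a rotation of order $m$.
Orient the plane so that this rotation is through $+2\pi/m$, and orient $h$ to match the orientation of $M$.
Then $j \equiv -\epsilon \pmod m$.
Also, the translations $x$ and $axa^{-1}$ form a positive basis, so the sign of $l$ depends only on the sign of $e$.
Inverting $h$ negates both $j$ and $l$.
So $j \cdot \mathrm{sign}(l)$ is congruent modulo $m$ to $\epsilon$ times a universal sign, whichever orientation of $h$ is used.

To compute $j$ and $l$, take cocycles $\alpha_1$ and $\alpha_2$ giving a basis of $H^1(M'; \ZZ)$.
Their cup product is torsion, so there is a rational cochain $\gamma$ whose coboundary is $-\alpha_1 \smile \alpha_2$.
Labelling each edge with the values of
\[
\begin{pmatrix} 1 & \alpha_1 & \gamma \\ 0 & 1 & \alpha_2 \\ 0 & 0 & 1 \end{pmatrix}
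\]
defines a homomorphism on $\pi_1(M')$.
It sends $h$ to the central matrix with corner entry $\pm 1/n$.
Evaluating it on $a^m$ and $[x, axa^{-1}]$ gives $j$ and $l$ in polynomial time.

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorems~\ref{Thm:Recognise}, \ref{Thm:Name} and~\ref{Thm:Geometry}]
Manifolds with boundary and elliptic manifolds are dealt with in Section~\ref{Sec:Known}.
There are two orientable manifolds with geometry $S^2 \times \RR$.
They are certified by a cover of degree at most two which is $S^2 \times S^1$, and they are distinguished by homology.
Section~\ref{Sec:Solvable} deals with flat, Nil and Sol manifolds.
Sections~\ref{Sec:General} and~\ref{Sec:Small} certify and name every closed Seifert fibred space over a hyperbolic base.
Here the Euler number distinguishes $\HH^2 \times \RR$ from $\SLt$.
By Fact~\ref{Fac:Geometry} there are no other cases.
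\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Consequences}]
For the first statement we certify Seifert data for both manifolds.
The data can be compared in polynomial time, using Reidemeister's criterion for lens spaces and~\cite[Section~2.3]{JacksonNP} otherwise.

For the second, geometrisation says that a closed, orientable, irreducible manifold fails to be hyperbolic exactly when it is Seifert fibred or toroidal.
The former is certified by Theorem~\ref{Thm:Recognise}.
Haraway and Hoffman~\cite{HH} proved that, among irreducible manifolds, recognising the latter is in \NP.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaldwinSivek}
J.~A. Baldwin and S.~Sivek.
3-manifold decision problems and Riemann hypotheses, 2026. arXiv:2611.06705.

\bibitem{Baroni}
F.~Baroni.
Fibredness of 3-manifolds is in NP, 2026. arXiv:2606.23284.

\bibitem{BL}
B.~Beeker and N.~Lazarovich.
Resolutions of CAT(0) cube complexes and accessibility properties.
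\emph{Algebr. Geom. Topol.}, 16:2045--2065, 2016.

\bibitem{BurtonHe}
B.~A. Burton and A.~He.
Finding large counterexamples by selectively exploring the Pachner graph, 2023. arXiv:2303.06321.

\bibitem{FHS}
M.~Freedman, J.~Hass and P.~Scott.
Least area incompressible surfaces in 3-manifolds.
\emph{Invent. Math.}, 71:609--642, 1983.

\bibitem{HH}
R.~Haraway III and N.~R. Hoffman.
On the complexity of cusped non-hyperbolicity, 2019. arXiv:1907.01675.

\bibitem{Ivanov}
S.~V. Ivanov.
The computational complexity of basic decision problems in 3-dimensional topology.
\emph{Geom. Dedicata}, 131:1--26, 2008.

\bibitem{JacksonSize}
A.~Jackson.
Minimal triangulation size of Seifert fibered spaces with boundary, 2023. arXiv:2301.02085.

\bibitem{JacksonNP}
A.~Jackson.
Recognition of Seifert fibered spaces with boundary is in NP, 2023. arXiv:2306.04612.

\bibitem{JacksonThesis}
A.~Jackson.
DPhil thesis, University of Oxford.

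\bibitem{JR}
W.~Jaco and J.~H. Rubinstein.
PL minimal surfaces in 3-manifolds.
\emph{J. Differential Geom.}, 27:493--524, 1988.

\bibitem{JS}
W.~Jaco and P.~B. Shalen.
Seifert fibered spaces in 3-manifolds.
\emph{Mem. Amer. Math. Soc.}, 21(220), 1979.

\bibitem{Johannson}
K.~Johannson.
\emph{Homotopy equivalences of 3-manifolds with boundaries}.
Lecture Notes in Mathematics 761. Springer, 1979.

\bibitem{KannanBachem}
R.~Kannan and A.~Bachem.
Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix.
\emph{SIAM J. Comput.}, 8:499--507, 1979.

\bibitem{Kuperberg}
G.~Kuperberg.
Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization.
\emph{Pacific J. Math.}, 301:189--241, 2019.

\bibitem{Composite}
M.~Lackenby.
The crossing number of composite knots.
\emph{J. Topol.}, 2:747--768, 2009.

\bibitem{Knottedness}
M.~Lackenby.
The efficient certification of knottedness and Thurston norm.
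\emph{Adv. Math.}, 387:107796, 2021.

\bibitem{LP}
M.~Lackenby and J.~S. Purcell.
The triangulation complexity of fibred 3-manifolds, 2019. arXiv:1910.10914.

\bibitem{LS}
M.~Lackenby and S.~Schleimer.
Recognising elliptic manifolds, 2022. arXiv:2205.08802.

\bibitem{Li}
T.~Li.
An algorithm to find vertical tori in small Seifert fiber spaces, 2002. arXiv:math/0209107.

\bibitem{Matveev}
S.~Matveev.
\emph{Algorithmic topology and classification of 3-manifolds}.
Springer, second edition, 2007.

\bibitem{MeeksScott}
W.~H. Meeks III and P.~Scott.
Finite group actions on 3-manifolds.
\emph{Invent. Math.}, 86:287--346, 1986.

\bibitem{RipsSela}
E.~Rips and Z.~Sela.
Canonical representatives and equations in hyperbolic groups.
\emph{Invent. Math.}, 120:489--512, 1995.

\bibitem{ScottLERF}
P.~Scott.
Subgroups of surface groups are almost geometric.
\emph{J. London Math. Soc. (2)}, 17:555--565, 1978.
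Correction, 32:217--220, 1985.

\bibitem{ScottGeom}
P.~Scott.
The geometries of 3-manifolds.
\emph{Bull. London Math. Soc.}, 15:401--487, 1983.

\bibitem{ScottFake}
P.~Scott.
There are no fake Seifert fibre spaces with infinite $\pi_1$.
\emph{Ann. of Math. (2)}, 117:35--70, 1983.

\bibitem{Serre}
J.-P. Serre.
\emph{Linear representations of finite groups}.
Springer, 1977.

\bibitem{Zeeman}
E.~C. Zeeman.
\emph{Seminar on combinatorial topology}.
Institut des Hautes \'Etudes Scientifiques, 1963.

\end{thebibliography}

\end{document}
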